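\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\qt}{\operatorname{qt}}
\newcommand{\uns}{\operatorname{unsat}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\problembox}[3]{\par\medskip\noindent\fbox{\parbox{0.96\linewidth}{%
\textbf{#1}\par\smallskip\textbf{Input.} #2\par\smallskip\textbf{Task.} #3}}\par\medskip}

\title{Approximation Algorithms for Comparability Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A comparability graph is a graph whose edges can be oriented transitively.
\textsc{Comparability Deletion} asks for the fewest edges whose removal leaves a comparability graph.
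The problem has been known to be NP-hard since 1981, but its approximability has remained open.
We give a randomized polynomial-time $O(\sqrt{\log n})$-approximation.
The ratio matches the best known for \textsc{Min UnCut}, which is the triangle-free case of the problem.
The main step is a deterministic reduction to \textsc{Min 2CNF Deletion} that loses a factor of at most $14$.
It rests on a quantitative form of Ghouila-Houri's theorem: if all but $k$ edges of a graph can be oriented so that every directed path of length two has adjacent ends, then deleting at most $14k$ edges leaves a comparability graph.
The reduction also gives a $14$-approximation in time $2.3146^{k}n^{O(1)}$, where $k$ is the optimum.
All results carry over to \textsc{Cocomparability Completion}.
\end{abstract}

\section{Introduction}

An orientation of a graph is transitive if it contains the arc $u\to w$ whenever it contains $u\to v$ and $v\to w$.
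Graphs with such an orientation are called comparability graphs, since their edges are the comparable pairs of a partial order.
They are perfect and can be recognized in polynomial time~\cite{Gallai,Golumbic}.
Their complements, the cocomparability graphs, include all interval graphs and all permutation graphs.

An edge modification problem measures how many adjacencies must change before a graph belongs to a given class; see~\cite{NSS,Survey} for overviews.
This paper concerns the deletion problem for comparability graphs.

\problembox{\textsc{Comparability Deletion}}
{A simple undirected graph $G=(V,E)$.}
{Find a smallest set $S\subseteq E$ such that $G-S$ is a comparability graph.}

We write $\cd(G)$ for the optimum.
Taking complements turns the problem into \textsc{Cocomparability Completion}, in which edges are added, so we state results for the deletion form only.

Yannakakis~\cite{Yannakakis} proved that \textsc{Comparability Deletion} is NP-hard.
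Hakimi, Schmeichel, and Young~\cite{HSY} proved hardness of the completion variant, and Natanzon, Shamir, and Sharan~\cite{NSS} studied the hardness of solving and approximating all three edge modification variants.

Much less is known on the algorithmic side.
A large bipartite subgraph keeps half of the edges, but this gives no guarantee on the number of deleted edges.
The general approximation algorithm in~\cite{NSS} needs bounded degree and finitely many forbidden induced subgraphs, whereas comparability graphs have infinitely many.
A preprint on constant ratios for deletion problems gives a logical formulation of this problem~\cite{HMRS}, but Theorem~\ref{thm:lower} below shows that a constant ratio is not to be expected.
To our knowledge, no nontrivial approximation ratio has been established.

Good ratios are known for two subclasses of comparability graphs.
Deletion to a bipartite graph is \textsc{Min UnCut}, for which Agarwal, Charikar, Makarychev, and Makarychev~\cite{ACMM} obtained the ratio $O(\sqrt{\log n})$.
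Deletion to a disjoint union of cliques has constant-factor approximations~\cite{vZW,Veldt}.
On the complementary side, Sheng, Bai, and Xiao~\cite{SBX} reduced \textsc{Interval Completion} exactly to \textsc{Odd Cycle Transversal}.
They keep only binary constraints on the left-to-right orientation of nonedges and recover an interval model by pivoting.
Janfaza and Qaempanah~\cite{JQ} approximate \textsc{Minimum Linear Arrangement} by rounding a tournament in a similar way.
Both roundings sort objects into a linear order.
In our problem the solution is an arbitrary partial order, and every deleted edge creates new constraints.

\subsection{Our Results}

We show that \textsc{Comparability Deletion} lies between \textsc{Min UnCut} and the following problem, up to a constant factor in the approximation ratio.

\problembox{\textsc{Min 2CNF Deletion}}
{A Boolean formula $\varphi$ in conjunctive normal form with two literals per clause.}
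{Find an assignment that violates as few clauses as possible.}

We write $\uns(\varphi)$ for its optimum.
Throughout, $n=|V|$ and $m=|E|$.

\begin{theorem}\label{thm:reduction}
From a graph $G$ one can construct in polynomial time a 2CNF formula $\varphi_G$ with $2m$ variables and $O(nm)$ clauses such that
\[
\uns(\varphi_G)\le \cd(G)\le 14\uns(\varphi_G).
\]
Moreover, a deterministic polynomial-time algorithm converts any assignment violating $t$ clauses into a set $S$ of at most $14t$ edges and a transitive orientation of $G-S$.
\end{theorem}

Known algorithms for \textsc{Min 2CNF Deletion}~\cite{ACMM,LNRRS,KW} then give the next two theorems.

\begin{theorem}\label{thm:approx}
\textsc{Comparability Deletion} has a randomized polynomial-time $O(\sqrt{\log n})$-approximation algorithm.
\end{theorem}

\begin{theorem}\label{thm:param}
Let $G$ be a graph and $k$ a nonnegative integer.
\begin{enumerate}[label=(\roman*)]
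\item In time $2.3146^{k}n^{O(1)}$ one can either find a solution with at most $14k$ edges or conclude that $\cd(G)>k$.
\item In randomized polynomial time one can compute a pair $(\varphi',k')$ of size $k^{O(1)}$ such that, with probability at least $2/3$, we have $\uns(\varphi')\le k'$ if $\cd(G)\le k$, and $\uns(\varphi')>k'$ if $\cd(G)>14k$.
\end{enumerate}
\end{theorem}

A standard subdivision argument shows that a better ratio in Theorem~\ref{thm:approx} would be a better ratio for \textsc{Min UnCut}.

\begin{theorem}\label{thm:lower}
A polynomial-time $o(\sqrt{\log n})$-approximation for \textsc{Comparability Deletion} yields one for \textsc{Min UnCut}, and the same holds for constant ratios.
\end{theorem}

A constant ratio for \textsc{Min UnCut} is NP-hard to achieve under the Unique Games Conjecture~\cite{KKMO}, and a recent preprint removes the conjecture~\cite{OpenAI}.

\subsection{Technical Overview}

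Ghouila-Houri~\cite{GH} proved that a graph is a comparability graph as soon as it has an orientation in which the ends of every directed path $u\to v\to w$ are adjacent.
The direction of the edge $uw$ is irrelevant, so this condition involves only two arcs at a time.
Our formula $\varphi_G$ asks for such an orientation and charges one unit for each edge left without a direction.
We call these edges blank.

A solution of this relaxation can fail to be transitive in two ways.
It may contain directed triangles, and it may close a directed path with a blank edge.
Simply deleting the blank edges does not work, because this can create new obstructions.
Ghouila-Houri's argument removes directed triangles by reorienting around modules, and a few blank edges can destroy those modules.
An on-line version of his theorem is known~\cite{FM}, but it also assumes that every edge is oriented.

We handle the two failures in turn.
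The first procedure builds a linear order by splitting blocks of vertices around pivots.
It reverses arcs for free when the pivot lies on a directed path between their ends, and it marks the arcs that it cannot keep.
Marked arcs can force further marks, and the difficulty is to stop this from cascading.
We always consult the original orientation, and we stop marking for a vertex once it is adjacent to a whole block.
Marks then come in only two generations, and the number of exceptional edges grows by a factor of at most seven.

The second procedure starts from the resulting acyclic orientation.
A pivot either restores an exceptional edge or deletes an ordinary one.
Restorations pay for deletions on average, and we lose another factor of two.

Charging pivots through triangles is due to Ailon, Charikar, and Newman~\cite{ACN}, and choosing the pivot deterministically by averaging is due to van Zuylen and Williamson~\cite{vZW}.
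Pivot rounding of a two-variable relaxation of an edge modification problem is the technique of~\cite{SBX}.
The count in our second procedure is a directed analogue of Veldt's rounding of strong triadic closure labelings~\cite{Veldt}.

Section~\ref{sec:reduction} proves Theorem~\ref{thm:reduction}, and Section~\ref{sec:algorithms} derives the other three theorems.

\section{Preliminaries}

All graphs are finite and simple.
We write $u\sim v$ if $uv\in E$.
A vertex $x\notin B$ is \emph{complete to} a set $B\subseteq V$ if $x\sim b$ for every $b\in B$.

A \emph{partial orientation} $D$ of $G$ gives a direction to some of the edges.
We write $u\to v$ if $D$ directs the edge $uv$ from $u$ to $v$, and $u\not\to v$ otherwise.
No edge receives both directions.
The edges that receive none are \emph{blank}, and $Z(D)$ is the set of blank edges.

We call $D$ \emph{admissible} if
\begin{equation}\label{eq:adm}
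u\to v\to w\quad\Longrightarrow\quad u\sim w .
\end{equation}
The edge $uw$ in~\eqref{eq:adm} may be blank or point in either direction.
Let $\qt(G)$ be the minimum of $|Z(D)|$ over all admissible partial orientations.
In this notation, Ghouila-Houri's theorem says that $\qt(G)=0$ implies $\cd(G)=0$.
We do not use that theorem; it is a special case of what we prove.

\section{Reduction to the Min 2CNF Deletion problem}\label{sec:reduction}

In this section we construct $\varphi_G$ and show that $\uns(\varphi_G)=\qt(G)\le\cd(G)\le 14\qt(G)$.

\subsection{The construction}

Each edge $uv$ has two variables, $x_{uv}$ and $x_{vu}$, where $x_{uv}$ stands for $u\to v$.
There are two kinds of clauses.
\begin{enumerate}
\item For each edge $uv$, add the \emph{positive clause} $x_{uv}\vee x_{vu}$.
\item For each ordered triple $(u,v,w)$ with $u\sim v$, $v\sim w$, and $uw\notin E$, add the \emph{negative clause} $\neg x_{uv}\vee\neg x_{vw}$.
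The case $w=u$ is included.
\end{enumerate}
The formula has $2m$ variables and at most $m+\sum_v\deg(v)^2=O(nm)$ clauses.
An assignment satisfies all negative clauses exactly when its true variables form an admissible partial orientation.
It then violates one positive clause for each blank edge.

\subsection{Correctness of the reduction}

\begin{lemma}\label{lem:formula}
We have $\uns(\varphi_G)=\qt(G)$.
An assignment violating $t$ clauses can be converted in polynomial time into an admissible partial orientation with at most $t$ blank edges.
\end{lemma}
\begin{proof}
The last paragraph gives $\uns(\varphi_G)\le\qt(G)$.
For the converse, choose one variable from each violated negative clause, and set all chosen variables to false.
Now every negative clause holds.
Each variable lies in exactly one positive clause, so the number of newly violated positive clauses is at most the number of repaired negative clauses.
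\end{proof}

\begin{lemma}\label{lem:forward}
$\qt(G)\le\cd(G)$.
\end{lemma}
\begin{proof}
A transitive orientation of $G-S$ is an admissible partial orientation of $G$ whose set of blank edges is $S$.
\end{proof}

The other direction takes more work, as two small examples show.
First, every orientation of a complete graph is admissible and has no blank edge, so we must be able to reverse many arcs at no cost.
Second, take the cycle $abcde$ with the chord $ac$.
The arcs
\[
a\to b,\qquad b\to c,\qquad d\to c,\qquad d\to e,\qquad a\to e
\]
form an admissible partial orientation whose only blank edge is $ac$.
Deleting $ac$ leaves $C_5$, which is not a comparability graph.
So the blank edges need not form a solution.

\paragraph{The first procedure.}
Fix an admissible partial orientation $D$ and put $Z=Z(D)$.
The symbol $\to$ always refers to $D$, which is never modified.

The procedure maintains an ordered partition of $V$ into \emph{blocks}, initially the single block $V$, and a set $Y$ of edges, initially $Z$.
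To \emph{mark} an edge is to add it to $Y$.
An arc between two different blocks is \emph{forward} if it leaves the earlier block and \emph{backward} otherwise.

While some block $B$ has at least two vertices, perform the following \emph{step}.
\begin{enumerate}
\item Choose a pivot $p\in B$, by the rule given in Lemma~\ref{lem:count}.
\item Let $I=\{u\in B:u\to p\}$, $O=\{w\in B:p\to w\}$, and $M=B\setminus(I\cup O\cup\{p\})$.
\item Mark the edge $bx$ for all $b\in B$ and $x\in V$ that satisfy a row of Table~\ref{tab:marks}.
\item Replace $B$ by the blocks $I,\{p\},M,O$, in this order, omitting empty ones.
\end{enumerate}

\begin{table}[H]
\centering
\caption{Marking rules for the step with block $B$ and pivot $p$.}
\label{tab:marks}
\smallskip
\begin{tabular}{cll}
\toprule
Rule & Position of $x$ & Arcs\\
\midrule
(a) & $x\in M$ & $p\to b\to x$ or $x\to b\to p$\\
(b) & later than $B$, and not complete to $B$ & $p\to b\to x$ and $p\not\to x$\\
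(c) & earlier than $B$, and not complete to $B$ & $x\to b\to p$ and $x\not\to p$\\
\bottomrule
\end{tabular}
\end{table}

After fewer than $n$ steps all blocks are singletons, and they define a linear order $<$ on $V$.
Three facts about a step follow directly from the definitions and~\eqref{eq:adm}.
\begin{enumerate}[label=(F\arabic*)]
\item Every vertex of $I$ is adjacent to every vertex of $O$.
\item Every edge between $p$ and $M$ is blank.
\item An arc that becomes backward in the step goes from $O$ to $I$, from $O$ to $M$, or from $M$ to $I$.
Rule (a) marks exactly the arcs of the last two kinds.
\end{enumerate}

The next lemma holds for every choice of pivots.

\begin{lemma}\label{lem:closed}
At the end of the procedure, if $a<b<c$ and $ab,bc\in E\setminus Y$, then $a\sim c$.
\end{lemma}
\begin{proof}
An edge outside $Y$ is not blank.
Hence (F3) gives the following statement.
\begin{quote}
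$(*)$\quad Let $uv\in E\setminus Y$ with $u<v$.
Then either $u\to v$, or the step that separates $u$ from $v$ puts $u$ in $I$ and $v$ in $O$.
\end{quote}

Consider the last step whose block contains all of $a,b,c$, and let $I,\{p\},M,O$ be its parts.
The vertices $a$ and $c$ lie in different parts.
If neither lies in $M$, then $a\in I\cup\{p\}$ and $c\in O\cup\{p\}$, so $a\sim c$ by (F1) or by the definition of $I$ and $O$.

Assume now that exactly one of $a$ and $c$ lies in $M$.
Then $b\ne p$ by (F2).
If $a=p$, then $c\in M$ and hence $b\in M$, which also contradicts (F2).
If $c=p$, then $a\in M$, which contradicts $a<c$.
So the three vertices lie in $I\cup M$ or in $M\cup O$, and $b$ shares its part with exactly one of $a$ and $c$.

Suppose that $b$ shares its part with $a$.
This step separates $b$ from $c$ and puts one of them in $M$, so $(*)$ gives $b\to c$.
If $a\to b$, then $a\sim c$ by~\eqref{eq:adm}.
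Otherwise, $(*)$ gives a later step with a block $B'\ni a,b$ and a pivot $q$ such that $a\to q\to b$.
At that time $c$ is later than $B'$, and $q\to b\to c$.
Since rule (b) did not mark $bc$, either $c$ is complete to $B'$ or $q\to c$.
In the first case $a\sim c$ because $a\in B'$.
In the second case $a\to q\to c$, and again $a\sim c$.

Suppose that $b$ shares its part with $c$.
In the same way, $(*)$ gives $a\to b$, and we are done if $b\to c$.
Otherwise, a later step has a block $B'\ni b,c$ and a pivot $q$ with $b\to q\to c$.
At that time $a$ is earlier than $B'$, and $a\to b\to q$.
Since rule (c) did not mark $ab$, either $a$ is complete to $B'$ or $a\to q$.
Both cases give $a\sim c$.
\end{proof}

\begin{lemma}\label{lem:count}
The pivots can be chosen in polynomial time so that $|Y|\le 7|Z|$ at the end of the procedure.
\end{lemma}
\begin{proof}
We give a value to each ordered pair $(q,x)$ of adjacent vertices.
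If $B_q$ denotes the current block of $q$, let
\[
\val(q,x)=
\begin{cases}
3 & \text{if $x\in B_q$ and $qx$ is blank;}\\
1 & \text{if $x\notin B_q$, $x$ is not complete to $B_q$, and $qx$ is blank or backward;}\\
0 & \text{otherwise.}
\end{cases}
\]
Define the potential
\[
\Psi=|Y|+\sum_{(q,x)}\val(q,x).
\]
Initially $\Psi=|Z|+2\cdot3|Z|=7|Z|$.
It suffices to find, in each step, a pivot that does not increase $\Psi$.

Let $B$ be the block to be split.
A \emph{witness} is a triple $(q,b,x)$ with $q,b\in B$ and $\val(q,x)>0$ such that
\[
\text{$q\to b\to x$ and $x$ is not earlier than $B$,}\quad\text{or}\quad
\text{$x\to b\to q$ and $x$ is not later than $B$.}
\]
Its weight is $\val(q,x)$, taken before the step.
For $p\in B$, let $f(p)$ be the total weight of witnesses with first entry $p$, and let $g(p)$ be the total weight of witnesses with middle entry $p$.
Since $\sum_{p\in B}f(p)=\sum_{p\in B}g(p)$, some $p$ has $f(p)\le g(p)$.
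We take such a vertex as the pivot, and show that $\Psi$ changes by at most $f(p)-g(p)$.

\emph{Pairs whose value can increase.}
Suppose that $q$ and $x$ lay in different blocks before the step.
Their relative order stays the same and $B_q$ can only shrink, so $\val(q,x)$ does not increase.
If they still share a block after the step, their value is unchanged.
It remains to consider pairs that the step separates.
\begin{itemize}
\item If $qx$ is blank, the value drops from $3$ to at most $1$.
\item If $qx$ becomes a forward arc, the value stays $0$.
\item If $qx$ is an arc from $O$ to $I$, then $x$ is complete to the new block of $q$ by (F1), so the value stays $0$.
\item Otherwise, by (F3), rule (a) marks $qx$ in this step, and the value rises from $0$ to at most $1$.
\end{itemize}
Thus an edge marked by rule (a) adds at most $3$ to $\Psi$: one for $|Y|$, and one for each of its two ordered pairs.
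An edge marked by rule (b) or (c) adds at most $1$.
Nothing else increases $\Psi$.

\emph{The increase is at most $f(p)$.}
Let $bx$ be marked in this step as in Table~\ref{tab:marks}.
Then $p\sim x$ by~\eqref{eq:adm}.
Under rule (a), the edge $px$ is blank by (F2), so $(p,b,x)$ is a witness of weight $3$.
Under rule (b) or (c), the edge $px$ is not a forward arc and $x$ is not complete to $B$, so $(p,b,x)$ is a witness of weight $1$.
Different edges give different witnesses.

\emph{The decrease is at least $g(p)$.}
Let $(q,p,x)$ be a witness.
If $q\to p\to x$, then the new block of $q$ is $I$, and $x\notin I$.
Every $u\in I$ has $u\to p\to x$, so $x$ is complete to $I$ by~\eqref{eq:adm}.
Hence $\val(q,x)$ drops to $0$.
If $x\to p\to q$, the same holds with $O$ in place of $I$.
Different witnesses with middle entry $p$ have different pairs $(q,x)$, so these pairs lose $g(p)$ in total.

Therefore $\Psi$ never increases, and $|Y|\le\Psi\le7|Z|$ at the end.
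There are at most $n^3$ witnesses in a step, so the pivot can be found in polynomial time.
\end{proof}

\paragraph{The second procedure.}
We no longer need $D$.
From now on, every edge is directed from its smaller end to its larger end in the order $<$.

\begin{lemma}\label{lem:transitive}
Let $<$ be a linear order on $V$, and let $Y\subseteq E$ be such that $a\sim c$ whenever $a<b<c$ and $ab,bc\in E\setminus Y$.
In polynomial time one can find $A\subseteq E$ with $|E\setminus A|\le2|Y|$ such that $<$ orients $(V,A)$ transitively.
\end{lemma}
\begin{proof}
We maintain edge sets $A\subseteq K\subseteq E$ with the invariant
\begin{equation}\label{eq:inv}
a<b<c\ \text{ and }\ ab,bc\in A\quad\Longrightarrow\quad ac\in K .
\end{equation}
The edges in $E\setminus K$ are deleted for good, while those in $K\setminus A$ may still be restored.
We start with $K=E$ and $A=E\setminus Y$, and use the potential
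\[
\Theta=|E\setminus K|+2\,|K\setminus A|,
\]
which is initially $2|Y|$.

Call a triple $a<b<c$ \emph{open} if $ab,bc\in A$ and $ac\notin A$.
If no triple is open, then $<$ orients $(V,A)$ transitively, and we stop.
Otherwise, let $e(p)$ count the open triples in which $p$ is the first or last vertex, and let $h(p)$ count those in which $p$ is the middle vertex.
Then $\sum_p e(p)=2\sum_p h(p)>0$.
So there is a vertex $p$ with
\[
h(p)>0\qquad\text{and}\qquad e(p)\le2h(p).
\]
Let $I=\{u<p:up\in A\}$, $O=\{w>p:pw\in A\}$, and $M=V\setminus(I\cup O\cup\{p\})$.
Make two changes.
\begin{enumerate}
\item Add to $A$ every pair $uw$ with $u\in I$ and $w\in O$.
These pairs lie in $K$ by~\eqref{eq:inv}.
\item Remove from both $A$ and $K$ every edge $xu\in A$ with $x<u$, $x\in M$, $u\in I$, and every edge $wx\in A$ with $w<x$, $w\in O$, $x\in M$.
\end{enumerate}

The new edges in the first change correspond to the open triples $(u,p,w)$, so there are $h(p)$ of them.
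Each lowers $\Theta$ by $2$.
The edges removed in the second change correspond to the open triples $(x,u,p)$ and $(p,w,x)$, so there are $e(p)$ of them.
Each raises $\Theta$ by $1$.
Hence $\Theta$ does not increase.
Also $|K\setminus A|$ drops by $h(p)\ge1$, so there are at most $|Y|$ iterations.

It remains to check that~\eqref{eq:inv} is preserved.
Put $\rho=0$ on $I$, $\rho=1$ on $M\cup\{p\}$, and $\rho=2$ on $O$.
All of $I$ precedes $p$, and $p$ precedes all of $O$.
So the second change removes exactly those edges $ab\in A$ with $a<b$ and $\rho(a)>\rho(b)$.
Now let $a<b<c$, with $ab$ and $bc$ in the new set $A$.
Then $\rho(a)\le\rho(b)\le\rho(c)$.

If $\rho(a)=0$ and $\rho(c)=2$, then $ac$ belongs to the new set $A$ by the first change.
Otherwise neither $ab$ nor $bc$ is new, since every new edge joins a vertex with $\rho=0$ to a vertex with $\rho=2$.
The old invariant then puts $ac$ in the old set $K$.
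Since $\rho(a)\le\rho(c)$, the second change does not remove it.

When the procedure stops, $|E\setminus A|=|E\setminus K|+|K\setminus A|\le\Theta\le2|Y|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Lemmas~\ref{lem:formula} and~\ref{lem:forward} give $\uns(\varphi_G)=\qt(G)\le\cd(G)$.
Take an assignment that violates $t$ clauses.
Lemma~\ref{lem:formula} gives an admissible partial orientation with at most $t$ blank edges.
By Lemmas~\ref{lem:closed} and~\ref{lem:count}, the first procedure returns a linear order and a set $Y$ with $|Y|\le7t$ that satisfy the hypothesis of Lemma~\ref{lem:transitive}.
That lemma gives a set $S=E\setminus A$ with $|S|\le14t$ and a transitive orientation of $G-S$.
Every step is deterministic and takes polynomial time.
An optimal assignment yields $\cd(G)\le14\uns(\varphi_G)$.
\end{proof}

\section{Approximation algorithms}\label{sec:algorithms}

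We first prove the lower bound, and then apply known algorithms to $\varphi_G$.

\subsection{Reduction from Min UnCut to comparability deletion}

In \textsc{Min UnCut}, one deletes as few edges as possible from a graph $H$ to make it bipartite.

\begin{lemma}\label{lem:uncut}
Let $G$ arise from $H$ by replacing every edge with a path of length three.
A solution of \textsc{Min UnCut} on $H$ can be converted in polynomial time into a solution of \textsc{Comparability Deletion} on $G$ that is no larger, and vice versa.
\end{lemma}
\begin{proof}
The graph $G$ has no triangle.
So a transitive orientation of a subgraph of $G$ has no directed path of length two, and that subgraph is bipartite.
Conversely, directing all edges of a bipartite graph from one side to the other is transitive.
Hence $G-S$ is a comparability graph exactly when it is bipartite.

Replacing edges by paths of length three preserves the parity of every cycle.
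Given a solution for $H$, delete one edge from the path of each of its edges.
Given a solution $S$ for $G$, delete each edge of $H$ whose path meets $S$.
In both cases the remaining graph is bipartite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The graph $G$ of Lemma~\ref{lem:uncut} has $O(|V(H)|^2)$ vertices, so $\log|V(G)|=O(\log|V(H)|)$.
The lemma preserves both the optimum and the approximation ratio.
\end{proof}

\subsection{Transferring algorithms for Min 2CNF Deletion}

We use three known results.
\begin{enumerate}[label=(R\arabic*)]
\item For formulas with $N$ variables, \textsc{Min 2CNF Deletion} has a randomized polynomial-time $O(\sqrt{\log N})$-approximation~\cite{ACMM}.
\item In time $2.3146^k|\varphi|^{O(1)}$ one can find an assignment violating at most $k$ clauses or determine that none exists~\cite{LNRRS}.
\item The problem of deciding whether $\uns(\varphi)\le k$ has a randomized polynomial kernel with respect to $k$~\cite{KW}.
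\end{enumerate}

\begin{proof}[Proof of Theorems~\ref{thm:approx} and~\ref{thm:param}]
The formula $\varphi_G$ has at most $n^2$ variables.
By (R1), we find an assignment that violates $O(\sqrt{\log n})\cdot\uns(\varphi_G)\le O(\sqrt{\log n})\cdot\cd(G)$ clauses.
Theorem~\ref{thm:reduction} converts it into a solution at most $14$ times as large.
This proves Theorem~\ref{thm:approx}.

For Theorem~\ref{thm:param}(i), apply (R2) to $(\varphi_G,k)$.
If no assignment is found, then $\cd(G)\ge\uns(\varphi_G)>k$.
Otherwise, Theorem~\ref{thm:reduction} gives a solution with at most $14k$ edges.

For part (ii), apply (R3) to $(\varphi_G,k)$.
By Theorem~\ref{thm:reduction}, this is a yes-instance when $\cd(G)\le k$ and a no-instance when $\cd(G)>14k$.
\end{proof}

\section{Conclusion}

We have given an $O(\sqrt{\log n})$-approximation for \textsc{Comparability Deletion}, and any asymptotic improvement would also improve the ratio for \textsc{Min UnCut}.
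The proof shows that Ghouila-Houri's local condition estimates the number of necessary edge deletions within a constant factor.

We have not optimized the constant $14$.
Because of this constant, Theorem~\ref{thm:param} gives neither an exact algorithm nor an exact kernel.
Our method also does not cover \textsc{Comparability Completion} or \textsc{Comparability Editing}.
There, one added edge can repair many directed paths at once, so its cost cannot be assigned to a single clause.
It would be interesting to obtain polylogarithmic ratios for these two problems.

\section{AI statement}

This paper, including its proofs, was written by the AI model Claude.
The proofs have not been checked by a human referee or a proof assistant.

\begin{thebibliography}{99}
\small
\bibitem{Gallai} T.~Gallai. Transitiv orientierbare Graphen. \emph{Acta Math. Acad. Sci. Hungar.} 18:25--66, 1967.
\bibitem{Golumbic} M.~C. Golumbic. \emph{Algorithmic Graph Theory and Perfect Graphs}. Academic Press, 1980.
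\bibitem{NSS} A.~Natanzon, R.~Shamir, and R.~Sharan. Complexity classification of some edge modification problems. \emph{Discrete Appl. Math.} 113(1):109--128, 2001.
\bibitem{Survey} C.~Crespelle, P.~G. Drange, F.~V. Fomin, and P.~A. Golovach. A survey of parameterized algorithms and the complexity of edge modification. \emph{Comput. Sci. Rev.} 48:100556, 2023.
\bibitem{Yannakakis} M.~Yannakakis. Edge-deletion problems. \emph{SIAM J. Comput.} 10(2):297--309, 1981.
\bibitem{HSY} S.~L. Hakimi, E.~F. Schmeichel, and N.~E. Young. Orienting graphs to optimize reachability. \emph{Inform. Process. Lett.} 63(5):229--235, 1997.
\bibitem{HMRS} K.~Harshita, S.~Mishra, P.~Renjith, and N.~Sadagopan. FO and MSO approach to some graph problems: Approximation and poly time results. arXiv:1711.02889, 2017.
\bibitem{ACMM} A.~Agarwal, M.~Charikar, K.~Makarychev, and Y.~Makarychev. $O(\sqrt{\log n})$ approximation algorithms for Min UnCut, Min 2CNF Deletion, and directed cut problems. In \emph{STOC}, pages 573--581, 2005.
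\bibitem{vZW} A.~van Zuylen and D.~P. Williamson. Deterministic pivoting algorithms for constrained ranking and clustering problems. \emph{Math. Oper. Res.} 34(3):594--620, 2009.
\bibitem{Veldt} N.~Veldt. Correlation clustering via strong triadic closure labeling: Fast approximation algorithms and practical lower bounds. In \emph{ICML}, 2022. arXiv:2111.10699.
\bibitem{SBX} Z.~Sheng, T.~Bai, and M.~Xiao. Polynomial kernels for Interval Completion. arXiv:2610.10319, 2026.
\bibitem{JQ} A.~Janfaza and M.~Qaempanah. Approximating static and offline dynamic minimum linear arrangement. arXiv:2612.36378, 2026.
\bibitem{LNRRS} D.~Lokshtanov, N.~S. Narayanaswamy, V.~Raman, M.~S. Ramanujan, and S.~Saurabh. Faster parameterized algorithms using linear programming. \emph{ACM Trans. Algorithms} 11(2):15, 2014.
\bibitem{KW} S.~Kratsch and M.~Wahlstr\"om. Representative sets and irrelevant vertices: New tools for kernelization. \emph{J. ACM} 67(3):16, 2020.
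\bibitem{KKMO} S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J. Comput.} 37(1):319--357, 2007.
\bibitem{OpenAI} OpenAI. Constant-factor hardness of Min-UnCut. Preprint, \url{https://github.com/openai/math}, September 2026.
\bibitem{GH} A.~Ghouila-Houri. Caract\'erisation des graphes non orient\'es dont on peut orienter les ar\^etes de mani\`ere \`a obtenir le graphe d'une relation d'ordre. \emph{C. R. Acad. Sci. Paris} 254:1370--1371, 1962.
\bibitem{FM} M.~Fiori-Carones and A.~Marcone. To reorient is easier than to orient: An on-line algorithm for reorientation of graphs. arXiv:1910.01879, 2019.
\bibitem{ACN} N.~Ailon, M.~Charikar, and A.~Newman. Aggregating inconsistent information: Ranking and clustering. \emph{J. ACM} 55(5):23, 2008.
\end{thebibliography}

\end{document}
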